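# The Brunn–Minkowski Inequality in Spherical Convex Geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taking convex hulls in $\mathbb S^n\times\mathbb R$ defines a rotation covariant Minkowski combination of spherical convex bodies. We study the sharp Brunn–Minkowski inequality for this operation, which says that among pairs of given volumes, concentric caps have the smallest combination. It is proved, with its equality cases, for all convex bodies on $\mathbb S^2$, and in all sufficiently high dimensions for bodies whose volume radii stay away from $0$ and $\pi/2$. An explicit, asymptotically sharp inequality is obtained for all dimensions and all volumes.

## 1. Introduction

Several central theorems of Euclidean convexity have recently found their spherical counterparts. Among them are Hadwiger's theorem [14] and the inequalities between quermassintegrals [19]. For the Brunn–Minkowski inequality, one must first decide how two spherical convex bodies should be combined.

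Gardner, Hug, and Weil [12] characterized Minkowski addition by projection covariance and the identity property. Besau and Schuster [2] showed that this route leads to no addition on the sphere. On pairs of bodies in a common open hemisphere, the only non-trivial projection covariant operation is, up to sign, the convex hull. For other approaches to non-Euclidean addition see [1, 18].

Two Brunn–Minkowski inequalities are available on the sphere, and both are consequences of a Ricci curvature bound. Cordero-Erausquin, McCann, and Schmuckenschläger [7] treated geodesic interpolation of sets. Kolesnikov and Milman [17], whose work is closest to ours, introduced a Riemannian Minkowski extension by means of a geometric flow. For intersecting bodies, both results state the concavity of the $n$th root of volume, exactly as in flat space. This is far from sharp. For the mean of concentric caps of radii $r_0$ and $r_1$, it misses the true volume by a factor of roughly $\cos^n\frac{r_1-r_0}{2}$.

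In Gauss space, the corresponding sharp statement is Ehrhard's inequality [8], in which half-spaces are extremal. In this article we establish its counterpart for spherical convex bodies, with caps extremal, on $\mathbb S^2$ and, for volume radii away from $0$ and $\pi/2$, in high dimensions. The operation is the convex hull singled out in [2], taken in one more dimension.

## 2. Statement of principal results

Throughout, $n\ge2$ and $m=n-1$. We write $|K|$ for spherical volume, $\sigma$ for its normalization to a probability measure, and $B(e,r)$ for the cap with center $e$ and radius $r$. The *volume radius* $r(K)$ is defined by $|K|=|B(e,r(K))|$. As in [2], $\mathcal C$ is the set of pairs $(K,L)$ of nonempty compact convex sets lying in a common open hemisphere.

Two points of such a hemisphere are joined in it by a unique geodesic. The point dividing this geodesic in the ratio $t:(1-t)$ is called their *$t$-point*. Geodesics are also unique in the Riemannian product of the hemisphere with $\mathbb R$, so convexity is defined there.

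**Definition.** For $(K,L)\in\mathcal C$, let $\Omega(K,L)$ be the closed convex hull of $(K\times\{0\})\cup(L\times\{1\})$ in $\mathbb S^n\times\mathbb R$. For $0<t<1$, put
$$[K,L]_t=\{x\in\mathbb S^n:(x,t)\in\Omega(K,L)\}.$$

In $\mathbb R^n$, this construction is the classical Cayley trick and gives $(1-t)K+tL$. On the sphere, $[K,L]_t$ is a convex subset of $\operatorname{conv}(K\cup L)$ which contains all $t$-points between $K$ and $L$. The operation is monotone and rotation covariant, and $[K,K]_t=K$.

**Example.** The distance from $e$ is a convex function on the hemisphere centered at $e$. Hence, for $r_0,r_1<\pi/2$,
$$[B(e,r_0),B(e,r_1)]_t=B(e,(1-t)r_0+tr_1).$$

Our first result holds without restrictions. Let
$$\theta_n=\frac{n(n-1)}{(n+1)(n+3)},\qquad \tilde r(K)=\arcsin\big(\sqrt{\theta_n}\,\sigma(K)^{1/n}\big).$$

**Theorem 1.** *For all $n\ge2$, $(K,L)\in\mathcal C$, and $0<t<1$,*
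$$\tilde r([K,L]_t)\ge(1-t)\,\tilde r(K)+t\,\tilde r(L).$$

This is stronger than the concavity of $\sigma^{1/n}$. It is asymptotically sharp, because $\tilde r(K)-r(K)\to0$ uniformly as $n\to\infty$. On the two-sphere we obtain the exact inequality.

**Theorem 2.** *If $n=2$, $(K,L)\in\mathcal C$, and $0<t<1$, then*
$$r([K,L]_t)\ge(1-t)\,r(K)+t\,r(L).\tag{2.1}$$
*For bodies with interior points, equality holds if and only if $K=L$ or $K$ and $L$ are concentric caps.*

Our main result is the exact inequality in high dimensions.

**Theorem 3.** *For every $\varepsilon>0$ there is an $n_0$ with the following property. If $n\ge n_0$, $(K,L)\in\mathcal C$, and $r(K),r(L)\in[\varepsilon,\frac\pi2-\varepsilon]$, then (2.1) holds for $0<t<1$. Equality holds if and only if $K=L$ or $K$ and $L$ are concentric caps.*

Nothing is assumed about the shape, symmetry, or smoothness of the bodies. We expect (2.1) to hold for all dimensions and radii, but we do not prove this.

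Section 3 reduces the three theorems to second variation inequalities. In Section 4 we introduce the transport argument and prove Theorem 1. Sections 5 and 6 contain the proofs of Theorems 2 and 3, and Section 7 gives two consequences.

## 3. Background material on second variations

We use Reilly's formula in the manner of [17] and [16]. Call a convex body in an open hemisphere *regular* if its boundary is smooth and has positive definite second fundamental form $\mathrm{II}$. Let $\nu$ be its outer normal and $H=\operatorname{tr}\mathrm{II}$. Matrices carry the Hilbert–Schmidt norm.

For smooth vector fields on a regular body $K$, put
$$N(X,Y)=\operatorname{div}X\operatorname{div}Y-\operatorname{tr}(\nabla X\,\nabla Y)-m\,X\cdot Y,\qquad N(X)=N(X,X).$$
This is the divergence of $Y\operatorname{div}X-\nabla_YX$, so
$$\int_KN(X,Y)=\int_{\partial K}\big((Y\cdot\nu)\operatorname{div}X-\nu\cdot\nabla_YX\big).\tag{3.1}$$
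If $X=\psi\nu+W$ on $\partial K$ with $W$ tangential, it follows that
$$\int_KN(X)=\int_{\partial K}\big(H\psi^2+\mathrm{II}(W,W)-2W\cdot\nabla\psi\big)\ge Q_K(\psi),\tag{3.2}$$
where
$$Q_K(\psi)=\int_{\partial K}\big(H\psi^2-\mathrm{II}^{-1}(\nabla\psi,\nabla\psi)\big).$$
Equality holds in (3.2) for $W=\mathrm{II}^{-1}\nabla\psi$. Define
$$\Lambda(K)=\inf\Big\{1-\frac{Q_K(\psi)}{|K|}:\ \psi\in C^\infty(\partial K),\ \int_{\partial K}\psi=|K|\Big\}.$$
For such $\psi$, the Neumann problem provides a gradient field $X$ with $\operatorname{div}X=1$ and $X\cdot\nu=\psi$. By (3.2),
$$1-\frac{Q_K(\psi)}{|K|}\ge\frac1{|K|}\int_K\big(|\nabla X|^2+m|X|^2\big)\ge\frac1n.\tag{3.3}$$
If $\int\psi=0$, the gradient of a harmonic function gives $Q_K(\psi)\le0$. Thus, for every $\psi$,
$$|K|\,Q_K(\psi)\le(1-\Lambda(K))\Big(\int_{\partial K}\psi\Big)^2.\tag{3.4}$$

**Lemma 3.1.** *Let $(K,L)\in\mathcal C$ with $|K|+|L|>0$, and let $v(t)=|[K,L]_t|$. Then $v$ is positive and log-concave on $(0,1)$, with $v(0+)\ge|K|$ and $v(1-)\ge|L|$. The indicator function of $[K,L]_t$ is continuous in $t$ with values in $L^1$.*

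*On every compact subinterval of $(0,1)$ there are regular bodies $K_{j,t}\subseteq[K,L]_t$ whose volumes $v_j(t)$ are smooth, converge uniformly to $v$, and satisfy*
$$v_jv_j''\le(1-\Lambda(K_{j,t}))\,(v_j')^2.\tag{3.5}$$

*Proof.* Joining a point of one body to the interior of the other shows that $\Omega=\Omega(K,L)$ has interior points at every height $t\in(0,1)$. By convexity, interior points of $[K,L]_t$ are then interior points of $\Omega$. This gives positivity and $L^1$ continuity. The endpoint inequalities follow by considering the $t$-points between one body and a fixed point of the other.

The distance $u$ to $\partial\Omega$ is concave on $\Omega$, because the product has nonnegative sectional curvature [4]. Fix a small $a>0$ and let $e$ be the center of a hemisphere containing $K$ and $L$. Average $u$, with a smooth density, over isometries of the product that move points by less than $a/4$, and add $\frac a8(x\cdot e-t^2)$. On $\{u>a/2\}$ this gives a smooth function $u_a$ with negative definite Hessian and $|u_a-u|\le3a/8$.

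On a given compact interval of heights, the slices $K_t$ of $\{u_a\ge a\}$ are regular for small $a$. They contain the slices of $\{u\ge2a\}$, so their volumes tend to $v$ as $a\to0$.

Let $\psi$ be the normal speed of $\partial K_t$, let $X$ be a smooth field on $\mathbb S^n$ with $X\cdot\nu=\psi$, and put $\Phi_\tau(x)=\exp_x(\tau X)$. For $x\in\partial K_t$, the curve $(\Phi_\tau(x),t+\tau)$ is a geodesic tangent to $\{u_a=a\}$. Hence $u_a\le a$ along it. For small $\tau$, the interior of $K_{t+\tau}$ therefore avoids $\partial\Phi_\tau(K_t)$, and so $K_{t+\tau}\subseteq\Phi_\tau(K_t)$. Since
$$\det d\Phi_\tau=1+\tau\operatorname{div}X+\tfrac{\tau^2}2N(X)+O(\tau^3),$$
we obtain $|K_t|'=\int\psi$ and $|K_t|''\le\int_{K_t}N(X)$. Choosing $X$ with equality in (3.2) and using (3.4) gives (3.5).

By (3.3), the approximating volumes are log-concave. So $v$ is log-concave, and the convergence is locally uniform. ∎

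Put
$$J_k(\rho)=\int_0^\rho\sin^ku\,du,\qquad \Lambda_*(r)=1-\frac{m\cos r\,J_m(r)}{\sin^nr}.$$
The volume of a cap of radius $r$ is proportional to $J_m(r)$. In terms of $r_j(t)=r(K_{j,t})$, inequality (3.5) therefore reads
$$r_j''\le-\frac{\sin^mr_j}{J_m(r_j)}\big(\Lambda(K_{j,t})-\Lambda_*(r_j)\big)(r_j')^2.\tag{3.6}$$
Our goal is thus the inequality $\Lambda(K)\ge\Lambda_*(r(K))$. For the equality cases we use the asymmetry
$$\alpha(K)=\min_e\frac{|K\,\triangle\,B(e,r(K))|}{|K|}.$$

## 4. Gaussian transport

Let $\mu$ be a probability measure on $\mathbb R^d$ with density $(2\pi)^{-d/2}e^{-W}$. Suppose that $W(x)-\lambda^2|x|^2/2$ is convex, with values in $(-\infty,\infty]$, for some $\lambda>0$. Let $T$ be the Brenier map from the standard Gaussian measure to $\mu$.

Caffarelli's contraction theorem [3] states that $T$ is $\lambda^{-1}$-Lipschitz. Let $y$ be a standard Gaussian vector, $x=T(y)$, and $M=DT(y)$. Then $M$ is symmetric and, by the Monge–Ampère equation [20], almost surely
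$$0<M\le\lambda^{-1}I,\qquad \log\det M=W(x)-|y|^2/2.\tag{4.1}$$
Let $P$ be the compression of $M$ to $x^\perp$. The following is a tangential version of the Stein identities that come from transport maps (compare [10]).

**Lemma 4.1.** *For every smooth tangent field $X$ on $\mathbb S^{d-1}$, evaluated at $\xi=x/|x|$,*
$$\mathbb E\operatorname{tr}(P\,\nabla X)=\mathbb E\,|x|\,y\cdot X.$$

*Proof.* The field $\tilde X(x)=|x|X(\xi)$ is Lipschitz, and $D\tilde X=\nabla X+X\otimes\xi-\xi\otimes X$. Gaussian integration by parts gives $\mathbb E\,y\cdot\tilde X(x)=\mathbb E\operatorname{tr}(D\tilde X\,M)$. The last two terms of $D\tilde X$ cancel in the trace, since $M$ is symmetric. ∎

**Proposition 4.2.** *Let $K$ be regular. Put $s=\sigma(K)^{1/n}$, $\lambda=\theta_ns$, and $b=\big|\frac1{|K|}\int_K\xi\,d\xi\big|$. If $0\le\kappa\le\lambda(1-\lambda)^2/2$, then*
$$\frac1{\Lambda(K)}\le n(1-\theta_ns^2)-\kappa\big(n(1-b^2-s^2)-2\big).$$

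*Proof.* Let $\mu$ be the Gaussian measure on $\mathbb R^{n+1}$ conditioned on the cone over $K$. Then $\xi$ is uniform on $K$ and independent of $|x|$, and $|x|$ has the same law as $|y|$. By (4.1), $M\le I$ and $\mathbb E\log\det M=n\log s$. Since $\det M\le(\xi\cdot M\xi)\det P\le\det P$, the eigenvalues $\mu_1,\dots,\mu_n$ of $P$ satisfy
$$0<\mu_i\le1,\qquad \frac1n\,\mathbb E\sum_i\log\mu_i\ge\log s.\tag{4.2}$$

For the field $X$ in (3.3), Lemma 4.1 gives
$$1=\mathbb E\big[\operatorname{tr}((I-\lambda P)\nabla X)+\lambda|x|\,y\cdot X\big].$$
By the Cauchy–Schwarz inequality and (3.3),
$$\frac1{\Lambda(K)}\le\mathbb E|I-\lambda P|^2+\frac{\lambda^2}m\,\mathbb E\big[|x|^2|y|^2-(x\cdot y)^2\big].$$
Here $\mathbb E|x|^2|y|^2\le\mathbb E|y|^4=(n+1)(n+3)$, and
$$\mathbb E(x\cdot y)^2\ge(\mathbb E\operatorname{tr}M)^2\ge2ns\,\mathbb E\operatorname{tr}P-n^2s^2.$$
With $k(\mu)=\lambda^2\mu^2-2\lambda(1+\lambda sn/m)\mu$, we arrive at
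$$\frac1{\Lambda(K)}\le n+\mathbb E\sum_ik(\mu_i)+\frac{\lambda^2}m\big((n+1)(n+3)+n^2s^2\big).$$

We have $1+\lambda sn/m\ge1+\lambda^2$ and $2(\lambda^2+\kappa)\le\lambda(1+\lambda^2)$. Hence $k(\mu)+\kappa\mu^2$ is a decreasing concave function of $\log\mu$ for $0<\mu\le1$. Jensen's inequality and (4.2) give
$$\mathbb E\sum_ik(\mu_i)\le nk(s)-\kappa(\mathbb E|P|^2-ns^2).$$
Substituting this, and dropping the negative term $\lambda^2s^2(n-n^2/m)$, we obtain
$$\frac1{\Lambda(K)}\le n(1-\theta_ns^2)-\kappa(\mathbb E|P|^2-ns^2).$$
Finally, $|P|^2\ge|M|^2-2$, and the Gaussian Poincaré inequality yields $\mathbb E|M|^2\ge\mathbb E|x|^2-|\mathbb Ex|^2\ge n(1-b^2)$. ∎

*Proof of Theorem 1.* We may assume $|K|+|L|>0$. Let $F$ be the function with $\tilde r(K)=F(|K|)$. With $s=(v/|\mathbb S^n|)^{1/n}$, differentiation gives
$$-\frac{vF''(v)}{F'(v)}=1-\frac1{n(1-\theta_ns^2)}.$$
By (3.5) and Proposition 4.2 with $\kappa=0$, each $F(v_j)$ is concave. Hence $F(v)$ is concave, and the endpoint inequalities of Lemma 3.1 finish the proof. ∎

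## 5. Auxiliary results

We first settle the second variation inequality on the two-sphere.

**Proposition 5.1.** *If $n=2$ and $K$ is regular, then $\Lambda(K)\ge\Lambda_*(r(K))$. The difference is bounded away from zero when $\alpha(K)$ is bounded away from zero and $r(K)$ stays in a compact subset of $(0,\pi/2)$.*

*Proof.* Let $T$ be the unit tangent of $\partial K$, $\kappa$ its curvature, and $\ell$ its length. Put $k=\int\kappa=2\pi-|K|$. Parallel transport around $\partial K$ is a rotation through the angle $|K|\in(0,2\pi)$. Hence there is a unique field $X_0$ along $\partial K$ with $\nabla_TX_0=T$. Extend it smoothly to $K$, and put $\psi_0=X_0\cdot\nu$ and $\Theta=\int_{\partial K}\psi_0$. By (3.1),
$$\int_KN(X_0,Y)=\int_{\partial K}Y\cdot\nu\qquad\text{for all }Y.\tag{5.1}$$

Suppose $\Theta\ne0$. Given $\psi$, let $a=\int\psi/\Theta$, and let $g$ be harmonic with normal derivative $\psi-a\psi_0$. Applying (3.2) and (5.1) to $aX_0+\nabla g$ gives
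$$Q_K(\psi)\le\frac1\Theta\Big(\int_{\partial K}\psi\Big)^2.$$
Since $Q_K(1)=k>0$, we always have $\Theta\ge0$. If $\Theta>0$, then $\Lambda(K)\ge1-|K|/\Theta$. On the other hand, $\Lambda_*(r(K))=1-|K|/q$ with $q=4\pi^2/k-k$. It remains to compare $\Theta$ with $q$.

Let $\partial K$ move by curve shortening flow, with time $\tau$. The curvature stays positive, and $d|K|/d\tau=-k$, so the flow exists only for a finite time. By Grayson's theorem [13], the curve shrinks to a point.

By (5.1), $\Theta=\int_K(2\operatorname{div}X_0-N(X_0))$, and this integral is stationary under variations of the field. On $\partial K$ its integrand equals $2+|X_0|^2$. Also, $(X_0\cdot T)'+\kappa\psi_0=1$ implies $\int\kappa\psi_0=\ell$. Therefore
$$\frac{d\Theta}{d\tau}=-\int_{\partial K}\kappa\,(2+|X_0|^2)\le-2k-\frac{\ell^2}k,\qquad \frac{dq}{d\tau}=-k-\frac{4\pi^2}k.$$
Since $\Theta\ge0$ throughout and $q\to0$ at the final time, the initial body satisfies
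$$\Theta-q\ge\int\frac{\ell^2+k^2-4\pi^2}k\,d\tau.$$
The integrand is nonnegative by the isoperimetric inequality.

For the last assertion, note that the evolving bodies are nested and lose area at a rate of at most $2\pi$. So their area and asymmetry stay bounded below for a definite time. During that time the isoperimetric deficit is bounded below, by compactness and the equality case of the isoperimetric inequality. ∎

In higher dimensions we replace the Neumann field by a triangular field, an infinitesimal polar version of Knothe's map [15]. Fix $e\in\operatorname{int}K$ and write points as $e\cos u+\omega\sin u$ with $\omega\in\mathbb S^m\subset e^\perp$. Let $d\omega$ be the invariant probability measure and $\rho_K(\omega)\in(0,\pi)$ the radial function of $K$. Put
$$w_0=\frac{J_m(u)}{\sin^mu},\qquad \Gamma_0(u)=(w_0')^2+\frac{m\,w_0^2}{\sin^2u},$$
$$G_0(\rho)=\int_0^\rho\Gamma_0(u)\sin^mu\,du,\qquad G_1(\rho)=\frac{J_m(\rho)}{\sin\rho}\Big(1-\frac{m\cos\rho\,J_{m-1}(\rho)}{\sin^m\rho}\Big).$$
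We denote the trace-free Hessian on $\mathbb S^m$ by $\nabla_0^2$.

**Lemma 5.2.** *Let $n\ge3$, let $K$ be regular with $r=r(K)$, and let $\int_{\partial K}\psi=|K|$. There is a $\chi\in C^\infty(\mathbb S^m)$ such that, for every continuous $\rho$ with $0<\rho\le\min(\rho_K,\pi/2)$,*
$$J_m(r)\Big(1-\frac{Q_K(\psi)}{|K|}\Big)\ge\int\Big[G_0(\rho)-2G_1(\rho)\Delta\chi+J_m(\rho)\Big(\frac{|\nabla_0^2\chi|^2}{\sin^2\rho}+\frac{(\Delta\chi)^2}m+m|\nabla\chi|^2\Big)\Big]d\omega.$$
*Moreover, $G_0(r)=J_m(r)\Lambda_*(r)$.*

*Proof.* For $\chi\in C^\infty(\mathbb S^m)$, put $D=\Delta\chi$ and
$$X=w\,\partial_u+\nabla\chi(\omega),\qquad w=\frac{J_m(u)-J_{m-1}(u)D}{\sin^mu}.$$
Here $\nabla\chi(\omega)$ is regarded as a vector of $\mathbb R^{n+1}$, constant along each meridian.

Per unit solid angle, the flux of $X$ through $\partial K$ is $J_m(\rho_K)-\operatorname{div}(J_{m-1}(\rho_K)\nabla\chi)$. Thus $X\cdot\nu=\psi$ is a linear elliptic equation for $\chi$, and $\int\psi=|K|$ is its solvability condition. Let $\chi$ be a solution.

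We have $\nabla_{\partial_u}X=w_u\partial_u$. So $\nabla X$ is block triangular, with diagonal blocks $w_u$ and $(\nabla^2\chi+w\cos u\,I)/\sin u$. It follows that $\operatorname{div}X=1$ and $N(X)=1-\Gamma$, where
$$\Gamma=w_u^2+\frac{(D+mw\cos u)^2}{m\sin^2u}+mw^2+\frac{|\nabla_0^2\chi|^2}{\sin^2u}+m|\nabla\chi|^2\ge0.$$
Near $e$, the field is bounded and $\nabla X=O(1/u)$. Cutting it off at distance $\eta$ from $e$ changes $\int N(X)$ by $O(\eta^{n-2})$. Hence (3.2) applies, and the left side of the asserted inequality is at least $\int\!\int_0^\rho\Gamma\sin^mu\,du\,d\omega$.

Direct differentiation gives
$$N(X)\sin^mu=\partial_u\big[(2wD+mw^2\cos u)\sin^{m-1}u\big]+\Big(\frac{m-1}mD^2-|\nabla_0^2\chi|^2\Big)\sin^{m-2}u-m|\nabla\chi|^2\sin^mu.$$
Integrating and comparing powers of $D$, we find $G_0=J_m\Lambda_*$ and
$$\int_0^\rho\Gamma\sin^mu\,du=G_0-2G_1D+G_2D^2+J_{m-2}|\nabla_0^2\chi|^2+mJ_m|\nabla\chi|^2$$
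for some $G_2=G_2(\rho)$.

The first three terms of $\Gamma$ are squares of affine functions of $D$. Keeping only $mw^2$ and using $J_{m-1}(u)\ge\sin^mu/m$, we get $G_2\ge J_m/m$. Finally, $J_{m-2}(\rho)\ge J_m(\rho)/\sin^2\rho$ for $\rho\le\pi/2$. ∎

We also need the behavior of these coefficients for large $n$. Taylor expansion at $\tau=1$ gives
$$z_k(\rho):=\frac{(k+1)J_k(\rho)}{\sin^{k+1}\rho}=(k+1)\int_0^1\frac{\tau^k\,d\tau}{\sqrt{1-\tau^2\sin^2\rho}}=\sec\rho\Big(1-\frac{\tan^2\rho}k\Big)+O(k^{-2}),$$
in $C^2$ on compact subsets of $[0,\pi/2)$. Now $w_0=z_m\sin u/n$ and $G_1/J_m=(1-z_{m-1}\cos\rho)/\sin\rho$, where the numerator vanishes at $0$. Hence, in $C^1$ on such subsets,
$$\Gamma_0(u)=\frac1{n\cos^2u}+O(n^{-2}),\qquad \frac{G_1(\rho)}{J_m(\rho)}=\frac{\sin\rho}{n\cos^2\rho}+O(n^{-2}).\tag{5.2}$$

## 6. Proofs of Theorems 2 and 3

The central step is the following second variation inequality.

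**Theorem 6.1.** *Let $\varepsilon>0$. If $n$ is sufficiently large, then every regular $K$ with $r(K)\in[\varepsilon,\frac\pi2-\varepsilon]$ satisfies*
$$\Lambda(K)\ge\Lambda_*(r(K))+n^{-3}\alpha(K)^2.$$

*Proof.* Suppose not. Then, along a sequence $n\to\infty$, there are bodies $K$ with $r=r(K)\in[\varepsilon,\frac\pi2-\varepsilon]$ and functions $\psi$ with $\int\psi=|K|$ such that
$$1-\frac{Q_K(\psi)}{|K|}<\Lambda_*(r)+n^{-3}\alpha(K)^2.\tag{6.1}$$
Put $s=\sin r$, $c=\cos r$, and $J=J_m(r)$. Below, $C$ denotes positive constants depending only on $\varepsilon$, and $o(\cdot)$ refers to the sequence.

We shall see that the first term in Lemma 5.2 gains a multiple of an entropy $\mathcal H$, and that the other terms lose a strictly smaller multiple.

**Step 1: Concentration near a cap.** By Lemma 5.2, $\Lambda_*(r)$ is the mean of $\Gamma_0$ over the cap of radius $r$. So (5.2) and (6.1) give $1/\Lambda(K)\ge nc^2-C$. Since $\sigma(K)^{1/n}=s+o(1)$, Proposition 4.2 with the largest admissible $\kappa$ yields $b\ge c-o(1)$.

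Take as pole $e$ the direction of $\int_K\xi\,d\xi$. Choose $\delta\to0$ with $\delta\ge n^{-1/4}$ and $(c-b)_+=o(\delta)$. Let $p$ be the proportion of $K$ outside $B(e,r+\delta)$, and let $p'$ be the proportion in $B(e,r+\delta)\setminus B(e,r+\delta/2)$.

The first nonzero Neumann eigenvalue of $K$ is at least $n$ [9]. Hence $\xi\cdot e$ has mean $b$ and variance at most $1/n$ on $K$, and so $p+p'\to0$. Now apply the same Poincaré inequality to the function of $u$ which is $0$ up to $r+\delta/2$, is $1$ from $r+\delta$ on, and is linear in between. This gives $p(1-p-p')\le4p'/(n\delta^2)$.

Put
$$\rho=\min(\rho_K,r+\delta),\qquad f=\Big(\frac{\sin\rho}s\Big)^n,\qquad h(f)=f\log f-f+1,\qquad \mathcal H=\int h(f)\,d\omega.$$
Let $a=G_1(r)/J$, so that $a=(1+o(1))\,s/(nc^2)$ by (5.2). The expansions in Section 5 allow us to write
$$J_m(\rho)=Jf\beta_0,\qquad G_1(\rho)=aJf\beta_1,\qquad J_n(\rho)=J_n(r)f^{1+1/n}\beta_2,$$
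where $|\beta_i-1|\le C|\rho-r|$ and $\beta_0\ge1/C$.

Where $\rho>r+\delta/2$, we have $h(f)\ge n\delta f/C$. Thus $p'\le C\mathcal H/(n\delta)$, and
$$np\le\frac{C\mathcal H}{n\delta^3}=o(\mathcal H).\tag{6.2}$$

On the set $S=\{\rho<r-\delta\}$, we have $f\le e^{-n\delta/C}$ and $h(f)\ge1/2$. Since $\int f\beta_0\,d\omega=1-p$, it follows that
$$Z:=\int f\,d\omega=1+o(1),\qquad \int_Sf\,d\omega\le2e^{-n\delta/C}\min(1,\mathcal H).\tag{6.3}$$
Since $\log f\le Cn\delta$, we also have $\mathcal H=o(n)$ and $f\log^2f\le Cn\delta\,h(f)$. Outside $S$, $|\rho-r|\le C|\log f|/n$. Together with (6.3), this gives
$$n\int(\rho-r)^2f\,d\omega=o(\mathcal H).\tag{6.4}$$
Finally, $\alpha(K)\le p+C\int|f-1|\,d\omega$ and $(f-1)^2\le2(f+1)h(f)$, so
$$\alpha(K)^2\le C\mathcal H.\tag{6.5}$$

**Step 2: The gain.** We have
$$\int G_0(\rho)\,d\omega-G_0(r)=\int\!\!\int_r^\rho(\Gamma_0(u)-\Gamma_0(r))\sin^mu\,du\,d\omega-\Gamma_0(r)pJ.$$
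Substitute $\phi=(\sin u/s)^n$. Uniformly for $|u-r|\le\delta$,
$$\sin^mu\,du=(1+o(1))J\,d\phi,\qquad \Gamma_0(u)-\Gamma_0(r)=(2+o(1))\,a^2\log\phi,$$
by (5.2). Outside $S$, the inner integral is therefore $(2+o(1))a^2J\,h(f)$.

On $S$, the inner integral is at least its value at $\rho=r-\delta$, since $\Gamma_0(u)\le\Gamma_0(r)$ for $u\le r-\delta$. That value is $(2+o(1))a^2J$, and $h(f)\le1$ on $S$. Using (6.2), we obtain
$$\frac1J\int G_0(\rho)\,d\omega\ge\Lambda_*(r)+(2-o(1))\,a^2\mathcal H.\tag{6.6}$$

**Step 3: Transport in the tangent space.** For $x\in e^\perp=\mathbb R^n$ with direction $\omega$, put
$$\|x\|=|x|\,(Z/f)^{1/n},\qquad s_0=sZ^{1/n}\le1.$$
Then $\|x\|^2=s_0^2\big(|x|^2+(|x|\cot\rho)^2\big)$. The function $|x|\cot\rho$ is the gauge of the gnomonic image of $K\cap B(e,r+\delta)$, which is convex. Hence (4.1) applies to $W=\|x\|^2/2$ with $\lambda=s_0$.

From now on, $x$, $y$, $M$, and $P$ refer to this measure. The direction of $x$ has density $F=f/Z$, and $\|x\|$ is independent of it, with the same law as $|y|$. Put
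$$V=x-y,\qquad A=M-I,\qquad A'=P-I.$$
By (4.1), $\mathbb E\log\det M=0$. Also, $\mathbb E\,y\cdot V=\mathbb E\operatorname{tr}A$. As in the transport proof of Talagrand's inequality [6], we obtain
$$\mathbb E|V|^2+2\,\mathbb E(\operatorname{tr}A-\log\det M)=\mathbb E|x|^2-n=\int\big[n(F^{1+2/n}-F)-2(F-1)\big]d\omega.$$

As a function of $F$, the last integrand vanishes together with its derivative at $1$. Since $F^{2/n}\le1+o(1)$, its second derivative is at most $(2+o(1))/F$. So the integral is at most $(2+o(1))\int h(F)\,d\omega$, and $\int h(F)\,d\omega=(\mathcal H-h(Z))/Z\le\mathcal H/Z$.

For $0<\mu\le1/s_0$, we have $2(\mu-1-\log\mu)\ge s_0(\mu-1)^2$. Hence
$$\mathbb E|V|^2+s\,\mathbb E|A|^2\le(2+o(1))\,\mathcal H.\tag{6.7}$$

We next show that
$$\mathbb E\big[Y|V|^2\big]=o(\mathcal H),\qquad\text{where } Y=\Big|\frac{|x|^2}{m\beta_0}-1\Big|+\frac{|V|^2}n.\tag{6.8}$$
By (6.3), (6.7), and $\mathcal H=o(n)$, the variable $Y$ tends to $0$ in probability. It is bounded by $C(1+(\|x\|^2+|y|^2)/n)$, whose exponential moments of each fixed order stay bounded as $n\to\infty$. Thus $\mathbb Ee^{kY}\to1$ for every fixed $k$. The entropy inequality and the Gaussian logarithmic Sobolev inequality give
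$$k\,\mathbb E[Y|V|^2]\le\operatorname{Ent}(|V|^2)+\mathbb E|V|^2\log\mathbb Ee^{kY}\le2\,\mathbb E|A|^2+o(\mathcal H).$$
Since $k$ is arbitrary, (6.8) follows from (6.7).

**Step 4: The loss.** After division by $J$, the remaining terms in Lemma 5.2 equal
$$\mathcal R=Z\,\mathbb E\Big[-2a\beta_1\Delta\chi+\beta_0\Big(\frac{|\nabla_0^2\chi|^2}{\sin^2\rho}+\frac{(\Delta\chi)^2}m+m|\nabla\chi|^2\Big)\Big].$$
Let $V^\perp$ be the component of $V$ orthogonal to $x$. Apply Lemma 4.1 to $\nabla\chi$, noting that $y\cdot\nabla\chi=-V^\perp\cdot\nabla\chi$. This gives
$$\mathbb E[\beta_1\Delta\chi]=\mathbb E\Big[\Big(\beta_1-1-\frac{\operatorname{tr}A'}m\Big)\Delta\chi-\operatorname{tr}(A'\nabla_0^2\chi)-|x|\,V^\perp\cdot\nabla\chi\Big].$$
Completing three squares now eliminates $\chi$:
$$\mathcal R\ge-Za^2\,\mathbb E\,\frac1{\beta_0}\Big[\sin^2\!\rho\,|A|^2+m\Big(\beta_1-1-\frac{\operatorname{tr}A'}m\Big)^2+\frac{|x|^2|V^\perp|^2}m\Big].$$

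Since $|A|^2\le Cn$, the set $S$ contributes $o(\mathcal H)$ to the first term, by (6.3). That term therefore has expectation at most $s^2\,\mathbb E|A|^2+o(\mathcal H)$.

For the second term, use $\operatorname{tr}A'=\operatorname{tr}A-\omega\cdot A\omega$ to write
$$\sqrt m\Big(\beta_1-1-\frac{\operatorname{tr}A'}m\Big)=-\frac{x\cdot V}{\sqrt m}+R,$$
$$R=\sqrt m\,(\beta_1-1)+\frac{|V|^2+(y\cdot V-\operatorname{tr}A)+\omega\cdot A\omega}{\sqrt m}.$$
Gaussian integration by parts gives $\mathbb E(y\cdot V-\operatorname{tr}A)^2=\mathbb E|V|^2+\mathbb E|A|^2$. Hence $\mathbb ER^2=o(\mathcal H)$, by (6.4), (6.7), and (6.8).

Since $(x\cdot V)^2+|x|^2|V^\perp|^2=|x|^2|V|^2$, it follows from (6.8) that the second and third terms together have expectation $\mathbb E|V|^2+o(\mathcal H)$. Thus
$$\mathcal R\ge-a^2\big(s^2\,\mathbb E|A|^2+\mathbb E|V|^2+o(\mathcal H)\big).\tag{6.9}$$

**Step 5: Centering.** Our choice of $e$ means that $\int J_n(\rho_K)\,\omega\,d\omega=0$. Hence $|\int J_n(\rho)\,\omega\,d\omega|\le pJ$, and so
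$$|\mathbb Ex|\le\sqrt n\,\Big|\int F^{1+1/n}\omega\,d\omega\Big|\le C\sqrt n\Big(p+\int|\rho-r|f\,d\omega\Big).$$
By (6.2) and (6.4), $|\mathbb Ex|^2=o(\mathcal H)$. The Gaussian Poincaré inequality, applied to $V$ as in [11], gives $\mathbb E|V|^2\le\mathbb E|A|^2+o(\mathcal H)$. With (6.7), we conclude that
$$\begin{aligned}s^2\mathbb E|A|^2+\mathbb E|V|^2&=\frac{1+s^2}{1+s}\big(s\,\mathbb E|A|^2+\mathbb E|V|^2\big)+\frac{s-s^2}{1+s}\big(\mathbb E|V|^2-\mathbb E|A|^2\big)\\&\le\Big(2\,\frac{1+s^2}{1+s}+o(1)\Big)\mathcal H.\end{aligned}$$
Lemma 5.2, (6.6), (6.9), and (6.5) now yield
$$1-\frac{Q_K(\psi)}{|K|}-\Lambda_*(r)\ge\Big(\frac{2s(1-s)}{1+s}-o(1)\Big)a^2\mathcal H\ge\frac{\alpha(K)^2}{Cn^2}.$$
For large $n$, this contradicts (6.1). ∎

*Proof of Theorems 2 and 3.* Let $I=(0,\frac\pi2)$ if $n=2$. Otherwise let $I=(\frac\varepsilon2,\frac\pi2-\frac\varepsilon2)$, with $n$ so large that Theorem 6.1 applies with $\varepsilon/2$. We may assume $|K|+|L|>0$. Put
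$$r(t)=r([K,L]_t),\qquad \bar r(t)=(1-t)\,r(K)+t\,r(L).$$
By Lemma 3.1, (3.6), and Proposition 5.1 or Theorem 6.1, the function $r$ is concave on every open interval on which it takes values in $I$.

By Lemma 3.1, $r(t)$ is positive and at least $\min(r(K),r(L))$. So $r(t)\in I$ whenever $r(t)\le\bar r(t)$. On a maximal interval where $r<\bar r$, the difference $r-\bar r$ would be concave and negative, with nonnegative limits at both ends. This is impossible, and (2.1) follows.

We noted in Section 2 that the stated pairs give equality. Conversely, suppose that $K$ and $L$ have interior points and that equality holds for some $t$.

Assume first that $|K|=|L|$. Let $W_2$ be the quadratic transport distance between the uniform distributions on $K$ and $L$. Relative entropy on $\mathbb S^n$ is $m$-convex along optimal transport [7, 21], and the interpolating measure is supported on $t$-points. Hence
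$$\log|[K,L]_t|\ge\log|K|+\tfrac m2\,t(1-t)\,W_2^2.$$
So $W_2=0$, and $K=L$.

Now assume that $|K|\ne|L|$. The nonnegative function $r-\bar r$ is concave near each of its zeros, so it vanishes identically. The approximations $r_j$ are concave, and therefore $r_j'\to r(L)-r(K)\ne0$ locally uniformly.

If some $[K,L]_t$ were not a cap, then $\alpha(K_{j,\tau})$ would be bounded below for large $j$ and for $\tau$ in a fixed neighborhood of $t$. By (3.6), $r_j''$ would be bounded above by a negative constant there, a contradiction. So every $[K,L]_t$ is a cap of radius $\bar r(t)$. Letting $t\to0$ and $t\to1$ shows that $K$ and $L$ lie in caps of their own volumes. Thus they are caps, say with centers $e_0$ and $e_1$.

Suppose that $e_0\ne e_1$. On the great circle through them, $[K,L]_t$ contains an arc of length $2\bar r(t)$, so its center lies on that circle. Choose a unit vector $z$ orthogonal to $e_0$ and $e_1$. The points of $K$ and $L$ nearest to $z$ have distances $\frac\pi2-r(K)$ and $\frac\pi2-r(L)$ from $z$, and they do not lie on a common great circle through $z$.

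The distance from $z$ is strictly convex along the geodesic joining these two points. So their $t$-point has distance less than $\frac\pi2-\bar r(t)$ from $z$, and it lies outside the cap $[K,L]_t$. This contradiction shows that $e_0=e_1$. ∎

## 7. Consequences and remaining cases

In $\mathbb R^n$, the Brunn–Minkowski inequality says that the volume radius of a polytope is a concave function of its support numbers. The spherical version of this statement does not involve the operation $[K,L]_t$.

**Corollary 7.1.** *Fix $e_1,\dots,e_k\in\mathbb S^n$. For $a\in(0,\pi/2)^k$, let $K(a)=\bigcap_iB(e_i,a_i)$. If $K(a)$ and $K(a')$ satisfy the hypotheses of Theorem 2 or 3, then for $0<t<1$,*
$$r\big(K((1-t)a+ta')\big)\ge(1-t)\,r(K(a))+t\,r(K(a')).$$

*Proof.* By monotonicity and the Example in Section 2, $[K(a),K(a')]_t\subseteq K((1-t)a+ta')$. ∎

From (3.4), Proposition 5.1, and Theorem 6.1 we also obtain the sharp spherical form of the boundary Poincaré inequality of Colesanti [5] and Kolesnikov and Milman [17].

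**Corollary 7.2.** *Let $K$ be regular and $r=r(K)$. Suppose that $n=2$, or that $r\in[\varepsilon,\frac\pi2-\varepsilon]$ and $n\ge n_0(\varepsilon)$. Then, for every smooth $\psi$,*
$$\int_{\partial K}\big(H\psi^2-\mathrm{II}^{-1}(\nabla\psi,\nabla\psi)\big)\le\frac{(n-1)\cot r}{|\partial B(e,r)|}\Big(\int_{\partial K}\psi\Big)^2,$$
*where $|\partial B(e,r)|$ is the surface area of the cap. Equality holds for caps and constant $\psi$.*

The case $\psi=1$ is a sharp spherical form of Minkowski's quadratic inequality between volume, surface area, and total mean curvature.

For $3\le n<n_0$, and for volume radii outside the range of Theorem 3, we have proved only Theorem 1. The range near $\pi/2$ is of particular interest. For radii $\frac\pi2-a_i/\sqrt n$ and $n\to\infty$, the inequality in Corollary 7.1 turns into a case of Ehrhard's inequality. Finally, $[K,L]_t$ can be larger than the set of $t$-points considered in [7], and we do not know whether (2.1) holds for that smaller set.
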